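\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\FEt}{\text{\rm F\'Et}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Riemann existence theorem for the Fargues--Fontaine curve and for perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
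\maketitle

\begin{abstract}
Let $A$ be a Tate ring and $g\in A$. We compare the finite \'etale $A[1/g]$-algebras with the finite \'etale covers of bounded degree of the adic space $\{g\neq0\}$. We prove that they form equivalent categories if $A$ is perfectoid, or if $A$ is a $\qp$-algebra over which some perfectoid ring is topologically free, provided that $A$ satisfies a finiteness condition which cannot be omitted. Neither a ground field nor a noetherian hypothesis is needed.

It follows that the Riemann existence theorem holds for the Fargues--Fontaine curve of a $p$-adic field, and that Zariski-constructible sheaves on the adic curve are algebraic. This answers a question of Sebastian Bartling. We also obtain a tilting equivalence between finite \'etale algebras over $R[1/g^\sharp]$ and over $R^\flat[1/g]$ for finite dimensional perfectoid rings $R$.
\end{abstract}

\tableofcontents

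\section*{Introduction}
The Riemann existence theorem asserts that a finite unramified analytic cover of an algebraic variety is algebraic. Its local content is that such a cover has no essential singularity along the boundary. Over a $p$-adic field the theorem is due to Ofer Gabber and Werner L\"utkebohmert \cite{Lut}. Lorenzo Ramero gave another proof \cite{Ram}, and David Hansen proved a version for Zariski open subsets of normal rigid spaces \cite{Han}. In characteristic $p$ the theorem is false.

The Fargues--Fontaine curve \cite{FF} exists both as a scheme $\XX$ and as an adic space $\XX^{\ad}$. The two have the same vector bundles \cite{KL}, and hence the same finite \'etale covers. Bartling \cite{Bar} asked whether every Zariski-constructible sheaf on $\XX^{\ad}$ comes from $\XX$, and proposed to this end the analogue of L\"utkebohmert's extension theorem for $\XX^{\ad}$. The proofs for rigid spaces use the geometry of curves of finite type over a valued field. They do not apply directly to $\XX^{\ad}$, which is not locally of finite type over its field of constants.

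A similar problem arises for a perfectoid ring $R$. Peter Scholze's Hebbarkeitssatz \cite[\S~II.3]{Sch2} treats bounded functions on $\{g\ne0\}$. Yves Andr\'e's perfectoid Abhyankar lemma \cite{And1} treats covers of $\{g\ne 0\}$ which are given by a finite \'etale $R[1/g]$-algebra. We are not aware of an earlier result showing that all analytic covers are of this form.

Both problems are solved by the theorem below. We deduce from it the Riemann existence theorem for $\XX$ (Theorem~\ref{thm:FF}), a positive answer to Bartling's question (Theorem~\ref{thm:cons}), and a tilting equivalence for branched covers (Theorem~\ref{thm:tilt}).

\subsection*{Statement of Main Theorem}
Let $A$ be a complete Tate ring. A \emph{free perfectoid cover} of $A$ is a continuous homomorphism $A\to\wt A$ to a perfectoid Tate ring, together with a family $(e_i)_{i\in I}$ in $\wt A$ containing $e_0=1$, such that
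\[
c_0(I,A)\to\wt A,\qquad (a_i)\mapsto\sum a_ie_i
\]
is an isomorphism of topological $A$-modules. Here $c_0$ denotes the families tending to zero. We consider two conditions.
\begin{enumerate}
\item[(P)] Either $A$ is perfectoid, of any characteristic, or $A$ is a $\qp$-algebra with a free perfectoid cover.
\item[(F)] There are an infinite field $k$, a homomorphism $k\to A^\circ/A^{\circ\circ}$ and an integer $d\ge0$ such that, for each point $x$ of the Berkovich spectrum of $A$, the residue field of the valued field $\mathcal{H}(x)$ has transcendence degree at most $d$ over $k$.
\end{enumerate}
Condition~(P) is a variant of the sousperfectoid condition of Hansen and Kiran Kedlaya \cite{HK}. Examples are given in \S~\ref{subsec:free}.

\begin{mthm}
Let $(A,A^+)$ be a complete Tate--Huber pair such that $A$ satisfies \textup{(P)}. Let $g\in A$ and $U=\{g\neq0\}\subset\Spa(A,A^+)$.
\begin{enumerate}
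\item[(i)] The pullback functor from finite \'etale covers of $\Spec A[1/g]$ to finite \'etale covers of $U$ is fully faithful.
\item[(ii)] Every finite \'etale cover of $U$ of bounded degree is the pullback of a finite \'etale cover of an open subscheme $\Omega\subset\Spec A[1/g]$ which contains the image of $U$.
\item[(iii)] If $A$ is a Jacobson ring, or if $A$ satisfies \textup{(F)}, one can take $\Omega=\Spec A[1/g]$.
\end{enumerate}
\end{mthm}

The restriction on the characteristic in (P) cannot be removed, and (iii) is false for general perfectoid rings (\S~\ref{subsec:sharp}). For smooth affinoids in characteristic zero the result is known by the works cited above. The proof given here uses neither semistable reduction nor resolution of singularities.

\subsection*{Strategy of proof}
Bounded functions on $U$ lie in $A[1/g]$. So the task is to construct enough bounded functions on a cover $Z\to U$.

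Suppose first that $A$ is perfectoid. By almost purity there are many bounded functions on the part of $Z$ over $U_l=\{|g|\ge|\varpi|^l\}$. We extend them approximately towards $g=0$ by solving a sequence of additive Cousin problems with weights $|g|^{\alpha_j}$. With a constant exponent the estimates give no convergence, and with unbounded exponents they allow an essential singularity. On a perfectoid space fractional exponents are available, so we can let $\alpha_j$ increase strictly to $2$. This gives an approximation theorem (Proposition~\ref{prop:runge}). For the trivial cover it is close to Bhargav Bhatt's quantitative Hebbarkeitssatz \cite[Theorem~4.2]{Bha}.

In general we construct the functions over $\wt A$ and take their coordinates in the basis $(e_i)$. The coordinate maps play the role of Tate's normalized traces \cite{Tat}. Andr\'e's flatness lemma shows that on $U$ they lose at most a constant times $|g|^{-2}$. Newton's identities show that passing to $Z$ costs only a further constant depending on the degree. This last step is where characteristic zero is essential.

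These arguments give (ii). To prove (iii) under (F), we use general position to combine infinitely many functions into $n+d$ functions, where $n$ is the degree of $Z$. A division theorem then shows that their discriminants generate the unit ideal of $A[1/g]$.

\subsection*{Structure of paper}
Section~\ref{sec:pre} lists the results that we quote. Section~\ref{sec:bdd} contains the extension, approximation and division theorems on perfectoid spaces, and \S~\ref{sec:desc} the estimates for the coordinate maps. In \S~\ref{sec:gen} we construct bounded functions on $Z$. Main Theorem is proved in \S~\ref{sec:main} and applied in \S~\ref{sec:app}.

\section*{Convention}
We fix a prime $p$. Tate rings are complete. We denote by $\varpi$ a pseudo-uniformizer, and take $\varpi=p$ for $\qp$-algebras. Inequalities between absolute values are understood to hold at all rank one points, normalized by $|\varpi|=p^{-1}$. We write $\|f\|_W$ for the supremum of $|f|$ over the rank one points of $W$. For a function on a space lying over $W$, the same symbol denotes the supremum over the preimage of $W$. If $R$ is uniform, this norm defines the topology of $R$ and its unit ball is $R^\circ$. In particular an element of $R$ is determined by its values.

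For a perfectoid ring $R$, an $R^\circ$-module is almost zero if it is killed by the idempotent ideal $R^{\circ\circ}$. We write $\FEt$ for the category of finite \'etale covers.

\section{Preliminaries}\label{sec:pre}

\subsection{Perfectoid rings}
\begin{thm}\label{thm:facts}
Let $R$ be a perfectoid Tate ring.
\begin{enumerate}
\item[(a)] Rational localizations of $R$ and finite \'etale $R$-algebras are perfectoid. For a finite cover of $\Spa(R,R^+)$ by rational subsets, the augmented \v{C}ech complex of $W\mapsto\oo(W)^\circ$ is almost exact.
\item[(b)] If $R'$ is finite \'etale over $R$ and $e\in R'\otimes_RR'$ is the idempotent of the diagonal, then $\varpi e$ lies in the image of $R'^\circ\otimes_{R^\circ}R'^\circ$.
\item[(c)] For $f\in R^\times$ and $\alpha\in\Z[1/p]$, there is $w\in R^\times$ with $|w|=|f|^\alpha$.
\item[(d)] Suppose that $p\in R^\times$, and that $p,f_1,f_2\in R^\circ$ have compatible systems of $p$-power roots. Let $W=\{|f_1|\le|f_2|,\ |p^N|\le|f_2|\}$. Then $\oo(W)^\circ$ is almost isomorphic to the $p$-adic completion of
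\[
R^\circ[(f_1/f_2)^{1/p^\infty},(p^N/f_2)^{1/p^\infty}]\subset R[1/f_2].
\]
\item[(e)] Suppose that $p\in R^\times$. There is a $p$-adically complete, $p$-torsion free $R^\circ$-algebra $S$ with the following properties. The map $R^\circ/p^N\to S/p^N$ is faithfully flat for all $N$; every element of $S$ has a compatible system of $p$-power roots; and $R'=S[1/p]$ is perfectoid with $pR'^\circ\subset S$.
\end{enumerate}
\end{thm}
Assertions (a) and (b) are almost acyclicity and almost purity; see \cite[Theorems~6.3 and 7.9]{Sch1}, \cite{KL} and \cite[Lectures~6 and 7]{SW}. Assertion (c) follows from the approximation lemma (\cite[Corollary~6.7]{Sch1}, \cite[\S~3.6]{KL}), which gives $h\in R^\flat$ with $|h^\sharp|=|f|$. Assertion (d) is \cite[Lemma~6.4]{Sch1}. Assertion (e) is Andr\'e's flatness lemma \cite{And2} in the form of \cite[Theorem~7.14]{BS}, combined with \cite[Lemmas~3.20 and 3.21]{BMS}.

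We will often use the following case of (a). Let $W=W_1\cup W_2$ be a cover of an affinoid perfectoid space by two rational subsets, and let $h\in\oo(W_1\cap W_2)$ satisfy $\|h\|\le|\varpi|^N$. Then
\begin{equation}\label{eq:cousin}
h=h_1-h_2\quad\text{with}\quad h_i\in\oo(W_i),\quad\|h_i\|\le|\varpi|^{N-1}.
\end{equation}

\subsection{Free perfectoid covers}\label{subsec:free}
A ring $A$ with a free perfectoid cover is sousperfectoid. Hence its rational localizations and their finite \'etale algebras are uniform, and $\Spa(A,A^+)$ is an adic space (\cite{HK}, \cite[\S~6.3]{SW}). Finite \'etale covers of a rational subset $W$ correspond to finite \'etale $\oo(W)$-algebras \cite[\S\S~2.6, 2.7]{KL}.

If $A'$ is one of these rings, then $A'\hat\otimes_A\wt A=c_0(I,A')$. We write its elements as $f=\sum f_ie_i$ and call $f_i\in A'$ the \emph{coordinates} of $f$. The coordinate maps are continuous, $A'$-linear and compatible with restriction, and $f_0=f$ for $f\in A'$. The family $(e_i)$ is bounded. Every rank one point $x$ of $A$ lifts to $\wt A$, since the Banach ring $\mathcal{H}(x)\hat\otimes_A\wt A=c_0(I,\mathcal{H}(x))$ is non-zero.

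\begin{example}\label{ex:free}
\begin{enumerate}
\item[(i)] Conditions (P) and (F) pass to rational localizations and finite \'etale algebras. For $\qp$-algebras they also pass from $A$ to $A\langle T\rangle$, which has the cover $\wt A\langle T^{1/p^\infty}\rangle$. A complete extension of $\qp$ which is discretely valued or perfectoid satisfies (P). Hence a smooth rigid space over such a field is covered by affinoids satisfying (P). Their rings are Jacobson.
\item[(ii)] Let $E/\qp$ be finite, with uniformizer $\pi$ and residue field $\mathbb{F}_q$. Let $(R,R^+)$ be a perfectoid pair over $\mathbb{F}_q$ with pseudo-uniformizer $\varpi_R$, and put
\[
Y_R=\Spa W_{\oo_E}(R^+)\setminus V(\pi[\varpi_R]).
\]
For a compact interval $J$ of radii with rational endpoints, let $B_{R,J}$ be the ring of functions on the corresponding affinoid of $Y_R$. Let $E_\infty$ be the completion of $E(\pi^{1/p^\infty})$. Then $B_{R,J}\hat\otimes_EE_\infty$ is perfectoid, and its tilt is the ring of functions on a perfected annulus over $R$ \cite[\S~II.1]{FS}. So $B_{R,J}$ satisfies (P). Tilting preserves residue fields. Hence, if $R$ satisfies (F), so does $B_{R,J}$, with $d+1$ in place of $d$.
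\end{enumerate}
\end{example}

\subsection{Covers and discriminants}\label{subsec:disc}
The following notation is in force until the end of the proof of Main Theorem. The ring $A$ satisfies (P), and $\wt A$ is a free perfectoid cover. If $A$ is perfectoid we take $\wt A=A$. After multiplying $g$ by a power of $\varpi$, we assume $g\in A^+$. For integers $0\le a\le b$ put
\[
W[a,b]=\{|\varpi|^b\le|g|\le|\varpi|^a\},\qquad U_l=W[0,l].
\]
Thus $U=\bigcup_lU_l$. A tilde denotes base change to $\Spa(\wt A,\wt A^\circ)$.

Let $Z\to U$ be finite \'etale of constant degree $n\ge1$, and let $\BB$ be the corresponding $\oo_U$-algebra. The discriminant of $n$ sections of $\BB$ is
\[
\Delta(b_1,\dots,b_n)=\det(\Tr(b_ib_j)).
\]
Let $\mathbf b=(b_i)$ be any finite family of sections, $x$ a rank one point, and $y_1,\dots,y_n$ the points of the geometric fibre of $Z$ over $x$. We denote by $\delta(\mathbf b)(x)$ the largest absolute value of an $n\times n$ minor of the matrix $(b_i(y_j))$. Thus $\delta(\mathbf b)^2$ is the maximum of $|\Delta|$ over the subfamilies with $n$ members. Multilinearity of minors gives two properties at each point $x$.
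\begin{enumerate}
\item[(D1)] If $|b_i|\le1$ and $|b_i'-b_i|<\delta(\mathbf b)$ for all $i$, then $\delta(\mathbf b')=\delta(\mathbf b)$.
\item[(D2)] If the members of $\mathbf b'$ are linear combinations of those of $\mathbf b$, with coefficients in $\oo$ of absolute value at most $C$, then $\delta(\mathbf b')\le C^n\delta(\mathbf b)$.
\end{enumerate}
The same definitions and properties apply to $\wt\BB$.

\section{Bounded functions on perfectoid spaces}\label{sec:bdd}

\subsection{Extension}
Call a section $f$ of $\oo_U$ or $\BB$ over $U$ \emph{tempered} if $g^Nf$ is bounded for some $N$. The next lemma is a weak form of the Hebbarkeitssatz.

\begin{lem}\label{lem:heb}
Restriction identifies $A[1/g]$ with the ring of tempered functions on $U$.
\end{lem}
\begin{proof}
If $a\in A$ vanishes on $U$, then $ga$ vanishes everywhere, so $ga=0$. This proves injectivity.

Let $f\in\oo(U)$ with $\|f\|\le1$. Cover $\Spa(\wt A,\wt A^\circ)$ by $\wt U_l$ and $\{|g|\le|\varpi|^l\}$. By \eqref{eq:cousin}, we have $gf=h_1-h_2$ on the intersection, with $\|h_i\|\le|\varpi|^{l-1}$. The functions $gf-h_1$ and $-h_2$ glue to an element $\Phi_l\in\wt A$. It satisfies $|\Phi_l-gf|\le|\varpi|^{l-1}$ on $\wt U$, and $|\Phi_l|\le|\varpi|^{l-1}$ where $g=0$. So $(\Phi_l)$ converges to an element of $\wt A$ which equals $gf$ on $\wt U$. The coordinate of this element along $e_0$ lies in $A$ and equals $gf$ on $U$.
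\end{proof}

\subsection{Approximation}
\begin{prop}\label{prop:runge}
Let $l\ge1$ and $v\in\wt\BB(\wt U_l)$ with $\|v\|\le1$. There is $u\in\wt\BB(\wt U)$ such that
\[
\|u\|_{U}\le1,\qquad \|u-g^2v\|_{U_l}\le|\varpi|^{l-1}.
\]
\end{prop}
\begin{proof}
For $j\ge0$ put $l_j=p^{2j}l$ and $\alpha_j=2-p^{-j}$. Then
\begin{equation}\label{eq:gain}
(\alpha_{j+1}-\alpha_j)l_{j+1}=(p-1)p^{j+1}l\ge2.
\end{equation}
We construct $v_j\in\wt\BB(\wt U_{l_j})$ such that
\begin{equation}\label{eq:ind}
|g|^{\alpha_j}|v_j|\le|\varpi|^{l+j}\quad\text{over }W[l_j,l_j].
\end{equation}
Since $\alpha_0=1$, we can take $v_0=v$.

Suppose that $v_j$ is given. By Theorem~\ref{thm:facts}~(c), there is a unit $w$ on $\wt U_{l_{j+1}}$ with $|w|=|g|^{\alpha_j}$. The part of $\wt Z$ over $U_{l_{j+1}}$ is affinoid perfectoid. It is covered by the preimages of $U_{l_j}$ and $W[l_j,l_{j+1}]$, which meet over $W[l_j,l_j]$. By \eqref{eq:cousin} and \eqref{eq:ind}, we can write $wv_j=h_1-h_2$ on the intersection, with $\|h_i\|\le|\varpi|^{l+j-1}$. Define
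\[
v_{j+1}=\begin{cases}v_j-h_1/w&\text{over }U_{l_j},\\ -h_2/w&\text{over }W[l_j,l_{j+1}].\end{cases}
\]
The two expressions agree on the intersection. Over $W[l_{j+1},l_{j+1}]$, the inequality \eqref{eq:gain} gives
\[
|g|^{\alpha_{j+1}}|v_{j+1}|=|g|^{\alpha_{j+1}-\alpha_j}|h_2|\le|\varpi|^{l+j+1}.
\]
This completes the induction.

Put $u_j=g^2v_j$. Since $\alpha_j\le2$ and $|g|\le1$, we have
\[
\|u_{j+1}-u_j\|_{U_{l_j}}\le|\varpi|^{l+j-1},\qquad \|u_{j+1}\|_{W[l_j,l_{j+1}]}\le|\varpi|^{l+j-1}.
\]
Hence $\|u_j\|\le1$ for all $j$, and $(u_j)$ converges over every $U_m$. The limit $u$ has the required properties.
\end{proof}

\subsection{Division}
The next lemma is needed only under Condition~(F). The first half of its proof is the Koszul complex argument for the Brian\c{c}on--Skoda theorem \cite{LT}; see \cite{HM} for a perfectoid approach to that theorem.

\begin{lem}\label{lem:div}
Let $f_1,\dots,f_r,h\in A^\circ$ with $|h|\le\max_i|f_i|$ everywhere. Then $h^{2r+2}\in\sum f_iA$.
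\end{lem}
\begin{proof}
By taking coordinates along $e_0$, we reduce to the case where $A$ is perfectoid. Let $X=\Spa(A,A^\circ)$. Fix $N\ge1$ and put $f_0=\varpi^N$ and $\phi=\max_{0\le i\le r}|f_i|$. Let $X_i$ be the rational subset where $|f_j|\le|f_i|$ for all $j$. For a rational subset $V$ and an integer $s\ge0$, put
\[
J^s(V)=\{a\in\oo(V)\mid |a|\le\phi^s\}.
\]

We claim that the augmented \v{C}ech complex of $J^s$ for the cover $(X_i)$ is almost exact. In the perfectoid disc over $X$ with coordinate $T'$, put $T=\varpi^{-N}T'$ and consider the rational subset
\[
D=\{|f_iT|\le1\text{ for }0\le i\le r\}.
\]
Let $D_V$ be the preimage of $V$. The map $a\mapsto aT^s$ sends $J^s(V)$ into $\oo(D_V)^\circ$. The fibre of $D$ over $x$ contains the Gauss point with $|T|=\phi(x)^{-1}$. So taking the coefficient of $T^s$ extends continuously from $\oo(V)[T'^{1/p^\infty}]$ to $\oo(D_V)$, and gives a left inverse $\oo(D_V)^\circ\to J^s(V)$. Both maps commute with restriction. The claim now follows from Theorem~\ref{thm:facts}~(a) for $D$.

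Consider the Koszul complex of $f_0,\dots,f_r$:
\[
0\to J^0(V)\to J^1(V)^{r+1}\to\dots\to J^r(V)^{r+1}\to J^{r+1}(V)\to0.
\]
It is exact for $V\subset X_i$, since there $J^s(V)=f_i^s\oo(V)^\circ$. By the claim, it is almost exact for $V=X$. Put $\mathfrak a=\sum_{i\ge1}f_iA^\circ$ and $z=\varpi h^{r+1}$. Since $h^{r+1}\in J^{r+1}(X)$ and $J^r(X)\subset A^\circ$, we obtain $z\in\mathfrak a+\varpi^NA^\circ$.

This holds for all $N$, so $z=\sum_{N\ge0}z_N$ with $z_N\in\mathfrak a\cap\varpi^NA^\circ$. Now $z_Mz_N\in\varpi^{\max(M,N)}\mathfrak a$. Therefore, in $z^2=\sum z_Mz_N$, the coefficients of each $f_i$ can be chosen to form a convergent series in $A^\circ$. Hence $z^2\in\mathfrak a$.
\end{proof}

\section{Descent from the perfectoid cover}\label{sec:desc}
In the first two lemmas $A$ is a $\qp$-algebra, so that $\varpi=p$.

\begin{lem}\label{lem:coord}
There is a constant $\kappa$ with the following property. If $a\ge0$, $W=W[a,a+1]$ and $f\in\oo(\wt W)^\circ$, then $\|f_i\|_W\le\kappa p^{2a}$ for all $i\in I$.
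\end{lem}
\begin{proof}
By density and continuity, we may assume that $f$ comes from $\wt A[1/g]$. Put
\[
Q=\wt A^\circ[s,t]/(p^as-g,\ gt-p^{a+1}),
\]
so that $Q[1/p]=\wt A[1/g]$. The elements $s=g/p^a$ and $t=p^{a+1}/g$ are functions of norm at most $1$ on $W$. The coordinates of elements of $\wt A^\circ$ are uniformly bounded, because $\wt A^\circ$ is bounded. It therefore suffices to show that $p^{2a+3}f$ lies in the image of $Q$.

Choose $S$ and $R'=S[1/p]$ as in Theorem~\ref{thm:facts}~(e) for $R=\wt A$. Apply Theorem~\ref{thm:facts}~(d) to $R'$, with $f_1=g^2$, $f_2=p^ag$ and $N=2a+1$. For a $p$-torsion free ring $\Lambda$, an element of $\Lambda[1/p]$ which maps into the completion of $\Lambda$ lies in $\Lambda$. Hence
\[
p^2f\in S[s^{1/p^\infty},t^{1/p^\infty}]\subset R'[1/g].
\]
For $\alpha,\beta\in\Z[1/p]\cap[0,1)$ we have
\[
p^as^\alpha=p^{a(1-\alpha)}g^\alpha,\qquad p^{a+1}t^\beta=p^{(a+1)\beta}g^{1-\beta}t.
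\]
So $p^{2a+3}f$ lies in the image of $Q'=Q\otimes_{\wt A^\circ}S$.

Write $p^{2a+3}f=p^{-M}q$ with $q\in Q$. After increasing $M$ and multiplying $q$ accordingly, we have $q\in p^MQ'$. The map $Q/p^M\to Q'/p^M$ is faithfully flat, hence injective. Thus $q\in p^MQ$, as required.
\end{proof}

\begin{lem}\label{lem:newton}
Let $W\subset U$ be a rational subset of $\Spa(A,A^+)$, and let $b\in\BB(W)$. If $\|\Tr(bv)\|_W\le\epsilon$ for all $v\in\BB(W)^\circ$, then $\|b\|_W\le np^{n-1}\epsilon$.
\end{lem}
\begin{proof}
We may assume $b\ne0$. After scaling $b$ and $\epsilon$, we may assume $p^{-1}<\|b\|\le1$. Let $\sigma_j$ be the coefficients of the characteristic polynomial of $b$, up to sign. They have norm at most $1$. The power sums $\Tr(b\cdot b^{i-1})$ have norm at most $\epsilon$. Newton's identities
\[
j\sigma_j=\sum_{i=1}^j(-1)^{i-1}\sigma_{j-i}\Tr(b^i)
\]
give $\|\sigma_j\|\le|j|^{-1}\epsilon\le n\epsilon$ for $1\le j\le n$. The Cayley--Hamilton theorem then gives $\|b\|^n\le n\epsilon$. Since $\|b\|>p^{-1}$, the lemma follows.
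\end{proof}

We return to an arbitrary ring satisfying (P).

\begin{prop}\label{prop:desc}
There is an integer $c\ge0$ such that $\|\varpi^ce_i\|\le1$ for all $i$, and such that the coordinates $u_i\in\BB(U)$ of every $u\in\wt\BB(\wt U)$ with $\|u\|_U\le1$ satisfy
\[
\|\varpi^cg^2u_i\|_U\le1.
\]
\end{prop}
\begin{proof}
There is nothing to prove if $\wt A=A$. Otherwise $A$ is a $\qp$-algebra. Let $W=W[a,a+1]$ and $v\in\BB(W)^\circ$. The function $\Tr(uv)$ on $\wt W$ has norm at most $1$, and its coordinates are the $\Tr(u_iv)$. Lemmas~\ref{lem:coord} and \ref{lem:newton} give $\|u_i\|_W\le np^{n-1}\kappa p^{2a}$. Since $|g|\le p^{-a}$ on $W$, we obtain $\|g^2u_i\|_W\le np^{n-1}\kappa$. This bound is independent of $a$, $i$ and $u$.
\end{proof}

\section{Construction of bounded generators}\label{sec:gen}

\begin{prop}\label{prop:gen}
There is an integer $c_1\ge1$ with the following property. For every $m\ge1$, there is a finite family $\mathbf v_m$ in $\BB(U)$, whose members have norm at most $1$ on $U$, such that $\delta(\mathbf v_m)\ge|\varpi|^{c_1m}$ on $U_m$.
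\end{prop}
\begin{proof}
Put $l=2nm+n+2$. By Theorem~\ref{thm:facts}~(b), there are finite families $(v^\nu)$ and $(v'^\nu)$ in $\wt\BB(\wt U_l)^\circ$ such that, on each geometric fibre, the matrix
\[
\Bigl(\sum_\nu v^\nu(y_j)v'^\nu(y_{j'})\Bigr)_{j,j'}
\]
is $\varpi$ times the identity. The Cauchy--Binet formula gives $\delta((v^\nu))\ge|\varpi|^n$. Hence $\delta((g^2v^\nu))\ge|\varpi|^{2nm+n}$ on $\wt U_m$.

Apply Proposition~\ref{prop:runge} to each $v^\nu$. We obtain $u^\nu\in\wt\BB(\wt U)$ of norm at most $1$. Since $l-1>2nm+n$, property (D1) gives
\[
\delta((u^\nu))\ge|\varpi|^{2nm+n}\quad\text{on }\wt U_m.
\]

The series $u^\nu=\sum_iu^\nu_ie_i$ converge uniformly over $U_m$. By (D1), the last inequality remains true when they are truncated to a sufficiently large finite set $I_0\subset I$. Let $c$ be as in Proposition~\ref{prop:desc}. Every rank one point of $U_m$ lifts to $\wt U_m$. So (D2) gives
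\[
\delta\bigl((u_i^\nu)_{\nu,\,i\in I_0}\bigr)\ge|\varpi|^{2nm+n+cn}\quad\text{on }U_m.
\]
Let $\mathbf v_m=(\varpi^cg^2u^\nu_i)_{\nu,\,i\in I_0}$. Its members have norm at most $1$ on $U$ by Proposition~\ref{prop:desc}, and $\delta(\mathbf v_m)\ge|\varpi|^{4nm+n+2cn}$ on $U_m$. Thus $c_1=n(5+2c)$ works.
\end{proof}

The number of members of $\mathbf v_m$ may grow with $m$. Condition~(F) allows us to bound it, by the general position argument that bounds the number of generators of a vector bundle. We regard families as column vectors.

\begin{lem}\label{lem:proj}
Assume \textup{(F)}. Let $\mathbf b$ be a family of $n+d$ sections of $\BB(U_m)$. Let $\mathbf v$ be a finite family in $\BB(U_m)$ with $\delta(\mathbf v)>0$ everywhere on $U_m$. Then there is a matrix $L$ with entries in $A^\circ$ such that
\[
\delta(\mathbf b+L\mathbf v)\ge\delta(\mathbf v)\quad\text{on }U_m.
\]
\end{lem}
\begin{proof}
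Let $\mathbf w=(\mathbf b,\mathbf v)$ be the concatenated family, with $N$ members. Let $P\to U_m$ be the finite \'etale cover which parametrizes orderings $(y_1,\dots,y_n)$ of the fibres of $Z$. The $n\times n$ minors $D_S$ of $(w_i(y_j))$ are functions on $P$ without a common zero. At a rank one point $y$ of $P$, divide them by one of largest absolute value and reduce to the residue field of $\mathcal{H}(y)$. The results are the Pl\"ucker coordinates of a point $\gamma(y)$ of the Grassmannian $\mathrm{Gr}(n,N)$ over $k$. Let $\Sigma$ be the Zariski closure of the set of these points.

We claim that $\dim\Sigma\le d$. Fix $S_0$, and let $P_0$ be the compact subset of the Berkovich spectrum of $P$ on which $|D_{S_0}|$ is maximal. Then $\gamma(P_0)$ lies in a standard affine chart. Suppose that its closure has dimension greater than $d$. Then there are regular functions $\phi_0,\dots,\phi_d$ on the chart such that, for every non-zero $H\in k[T_0,\dots,T_d]$, the set
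\[
P_H=\{y\in P_0\mid H(\phi_0,\dots,\phi_d)(\gamma(y))\ne0\}
\]
is non-empty. This set is closed: it is the locus where a certain polynomial in the $D_S/D_{S_0}$, with coefficients in $A^\circ$, has absolute value $1$. Moreover $P_H\cap P_{H'}=P_{HH'}$. By compactness, the sets $P_H$ have a common point $y$. The residue field of $\mathcal{H}(y)$ then has transcendence degree greater than $d$ over $k$. This contradicts (F), since $P$ is finite over $U_m$. The claim follows.

The $(n+d)\times N$ matrices which are not injective on a given $n$-dimensional subspace form a subvariety of codimension $d+1$. So the matrices which are injective on the subspaces given by all geometric points of $\Sigma$ contain a dense open set. As $k$ is infinite, there is such a matrix $(L_1\mid L_2)$ over $k$ whose square block $L_1$ is invertible. Let $L$ be a lift of $L_1^{-1}L_2$ to $A^\circ$. By the Cauchy--Binet formula and the choice of $(L_1\mid L_2)$, we have
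\[
\delta(\mathbf b+L\mathbf v)=\delta(\mathbf w)\ge\delta(\mathbf v).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:finite}
Assume \textup{(F)}. There are an integer $c_2$ and a family $\mathbf b$ of $n+d$ sections of $\BB(U)$, of norm at most $1$, such that $\delta(\mathbf b)\ge|\varpi g|^{c_2}$ on $U$.
\end{prop}
\begin{proof}
Put $m_j=(n+2)^j$ for $j\ge0$, and let $\mathbf b_{-1}=0$. By Proposition~\ref{prop:gen} and Lemma~\ref{lem:proj}, we can choose matrices $L_j$ over $A^\circ$ successively so that
\[
\mathbf b_j=\mathbf b_{j-1}+\varpi^{c_1m_j}L_j\mathbf v_{m_j}
\]
satisfies $\delta(\mathbf b_j)\ge|\varpi|^{(n+1)c_1m_j}$ on $U_{m_j}$. The sequence $(\mathbf b_j)$ converges uniformly on $U$ to a family $\mathbf b$ of norm at most $1$, and $\|\mathbf b-\mathbf b_j\|\le|\varpi|^{(n+2)c_1m_j}$. By (D1),
\[
\delta(\mathbf b)\ge|\varpi|^{(n+1)c_1m_j}\quad\text{on }U_{m_j}\text{ for every }j.
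\]
Given a rank one point $x$ of $U$, let $m\ge1$ be minimal with $x\in U_m$. Then $|\varpi|^m\ge|\varpi g(x)|$, and there is $j$ with $m\le m_j\le(n+2)m$. So $c_2=(n+1)(n+2)c_1$ works.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\subsection{The proof}
\begin{proof}[Proof of \textup{(i)}]
Let $B$ be a finite \'etale $A[1/g]$-algebra and $B^{\an}$ its pullback to $U$. The map $B\to B^{\an}(U)$ is injective, by Lemma~\ref{lem:heb} and the projectivity of $B$. Elements of $B$ are tempered, since they are integral over $A[1/g]$.

Conversely, write the idempotent of the diagonal as $\sum b_\nu\otimes b'_\nu$ with $b_\nu,b_\nu'\in B$. If $u\in B^{\an}(U)$ is tempered, then $\Tr(b'_\nu u)\in A[1/g]$ by Lemma~\ref{lem:heb}. Hence $u=\sum\Tr(b'_\nu u)b_\nu$ lies in $B$. So $B$ is the ring of tempered sections of $B^{\an}$. Pullback along a morphism of covers preserves tempered sections, which proves (i).
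\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
First let $Z$ have constant degree $n$. Let $B$ be the ring of tempered sections of $\BB$. By Lemma~\ref{lem:heb}, it is an $A[1/g]$-algebra, and $\Tr$ maps it to $A[1/g]$.

Let $b_1,\dots,b_n\in B$ have discriminant $\Delta$, and let $(a_{ij})$ be the adjugate of the matrix $(\Tr(b_ib_j))$. For $b\in B$ we have
\[
\Delta^2b=\Delta\sum_{i,j}a_{ij}\Tr(bb_j)\,b_i.
\]
Indeed, the $b_i$ form a basis of $\BB$ where $\Delta\ne0$, and both sides vanish at the other points. So the $b_i$ generate $B[1/\Delta]$ over $A[1/g][1/\Delta]$. They are linearly independent, since their trace matrix is invertible there. The trace of the free algebra $B[1/\Delta]$ agrees with $\Tr$ at every point where $g\Delta\ne0$. The two traces are therefore equal, by the injectivity in Lemma~\ref{lem:heb}. Hence $B[1/\Delta]$ is finite \'etale of degree $n$ over $A[1/g][1/\Delta]$.

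Let $\Omega\subset\Spec A[1/g]$ be the union of the sets $\{\Delta\ne0\}$, for all $n$-tuples in $B$. Then $\Spec B$ is finite \'etale over $\Omega$. By Proposition~\ref{prop:gen}, $\Omega$ contains the support of every rank one point of $U$, hence of every point of $U$. The natural map from the pullback of $B$ to $\BB$ sends a basis to a basis on each set $\{\Delta\ne0\}$. So it is an isomorphism.

If the degree of $Z$ is only bounded, add trivial sheets over open and closed subsets of $U$ to make it constant. The original cover is cut out by an idempotent, which is bounded and therefore lies in $B$. So the assertion holds for it with the same $\Omega$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We show that the open set $\Omega$ just constructed is all of $\Spec A[1/g]$.

Suppose that $A$ is Jacobson and that $\Spec A[1/g]\setminus\Omega$ is non-empty. This locally closed subset of $\Spec A$ contains a maximal ideal $\mathfrak m$ of $A$. The ideal $\mathfrak m$ is closed, and the non-zero Banach ring $A/\mathfrak m$ has a rank one point. So $\mathfrak m$ is in the image of $U$, which contradicts (ii).

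Suppose that $A$ satisfies (F), and let $\mathbf b$ be as in Proposition~\ref{prop:finite}. Let $\Delta_1,\dots,\Delta_r$ be the discriminants of its subfamilies with $n$ members. They have norm at most $1$. By the proof of Lemma~\ref{lem:heb}, $g^2\Delta_i$ is the restriction of an element $f_i\in gA$. Then $f_i\in A^\circ$, and
\[
|\varpi g|^{2c_2+2}\le\max_i|f_i|
\]
both on $U$ and where $g=0$. By Lemma~\ref{lem:div}, the ideal $\sum f_iA$ contains a power of $g$. So the $\Delta_i$ generate the unit ideal of $A[1/g]$.
\end{proof}

\begin{rem}
By gluing along principal open subsets, (i) and (iii) extend to every quasi-compact open subset of $\Spec A$.
\end{rem}

\subsection{Necessity of the hypotheses}\label{subsec:sharp}
Let $C$ be an algebraically closed complete non-archimedean field of characteristic $p$.

\begin{example}
The ring $C\langle T\rangle$ is Jacobson, satisfies (F), and has the free perfectoid cover $C\langle T^{1/p^\infty}\rangle$. Let $f=\sum_{i>0,\,p\nmid i}a_iT^{-i}$, with $a_i\neq0$ and $|a_i|^{1/i}\to0$. The cover $y^p-y=f$ of the punctured disc is the classical example of a cover which is not algebraic. Indeed, suppose that $f-(h^p-h)$ is meromorphic, with $h=\sum h_iT^{-i}$. Then $h_{p^ji}=(-a_i)^{p^j}$ for all $j$ and all large $i$ prime to $p$, so $h$ does not converge on the punctured disc. Thus the second alternative in (P) cannot be extended to characteristic $p$. By Main Theorem, this cover does become algebraic over $C\langle T^{1/p^\infty}\rangle[1/T]$.
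\end{example}

\begin{example}
Let $p\neq2$. Let $V_m$ be the complement of a smooth quadric in $\mathbb{P}^{2m}$ over $\overline{\mathbb{F}}_p$. The line bundle $\oo(1)$ has order $2$ on $V_m$, and so defines an \'etale double cover. By the Gysin sequence and the weak Lefschetz theorem, $c_1(\oo(1))^m\neq0$ in $H^{2m}(V_m,\Z/2)$.

Let $R_m$ be the completed perfection of the affinoid $C$-algebra attached to the constant formal model of $V_m$. The model is smooth, so $\Spa(R_m,R_m^\circ)$ has the same cohomology with coefficients in $\Z/2$ as $V_m$ \cite[Chapter~3]{Hub}. Hence $\oo(1)$ is not generated by $m$ sections over $R_m$.

The ring $A$ of sequences $(\lambda+r_m)_{m\ge1}$, with $\lambda\in C$, $r_m\in R_m$ and $\|r_m\|\to0$, is perfectoid. For $g=(\varpi^m)_m$, the space $U$ is the disjoint union of the $\Spa(R_m,R_m^\circ)$. The double covers above form a cover of $U$ whose algebra is not generated as a module by finitely many global sections. So it does not come from a finite $A[1/g]$-algebra.
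\end{example}

\section{Applications}\label{sec:app}

\subsection{The Fargues--Fontaine curve}
Let $E/\qp$ be finite with residue field $\mathbb{F}_q$, and let $F$ be a perfectoid field over $\mathbb{F}_q$. Let $\XX$ be the associated Fargues--Fontaine curve, and let $\XX^{\ad}=Y_F/\varphi^{\Z}$, formed with $F^+=\oo_F$. We use the following facts.
\begin{enumerate}
\item[(1)] If $J$ has non-empty interior, then $B_{F,J}$ is a principal ideal domain with infinitely many maximal ideals, and hence is Jacobson. Its maximal ideals are the classical points of radius in $J$. The closed points of $\XX$ correspond to the classical points of $\XX^{\ad}$, with the same completed local rings \cite{FF}.
\item[(2)] Pullback is a tensor equivalence between vector bundles on $\XX$ and on $\XX^{\ad}$ (\cite[Theorem~8.7.7]{KL}, \cite[Proposition~II.2.7]{FS}).
\end{enumerate}

\begin{thm}\label{thm:FF}
Let $S$ be a finite set of closed points of $\XX$, and put $\UU=\XX\setminus S$ and $\UU^{\ad}=\XX^{\ad}\setminus S$. Then pullback is an equivalence
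\[
\FEt(\UU)\simeq\FEt(\UU^{\ad}).
\]
In particular, every finite \'etale cover of $\UU^{\ad}$ extends to a finite flat cover of $\XX^{\ad}$.
\end{thm}
\begin{proof}
Cut a fundamental interval of radii into two, at radii which do not meet $S$. This gives $\XX^{\ad}=V_1\cup V_2$, where $V_i$ is affinoid with ring $A_i=B_{F,J_i}$ and $V_1\cap V_2$ is disjoint from $S$. Let $g_i\in A_i$ be an equation of $S\cap V_i$. By Example~\ref{ex:free} and (1), all parts of Main Theorem apply to $(A_i,g_i)$.

Let $\BB$ be a finite \'etale algebra on $\UU^{\ad}$. By Lemma~\ref{lem:heb}, the idempotents on $V_i\setminus S$ lie in the domain $A_i[1/g_i]$. So $V_i\setminus S$ is connected, and $\BB$ has constant degree on it. Hence $\BB$ comes there from a finite \'etale $A_i[1/g_i]$-algebra. The integral closure $N_i$ of $A_i$ in this algebra is a finite projective $A_i$-module. The sheaves attached to $N_1$ and $N_2$ both restrict to $\BB$ on $V_1\cap V_2$. They therefore glue to a finite locally free algebra on $\XX^{\ad}$. By (2), it comes from a finite locally free algebra on $\XX$. The discriminant of the latter does not vanish at any closed point of $\UU$, so it is \'etale over $\UU$. This proves essential surjectivity.

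By considering graphs of morphisms, full faithfulness reduces to the following assertion: for a finite \'etale $Z\to\UU$, every idempotent on $Z^{\ad}$ is algebraic. Let $\NN$ be the integral closure of $\oo_{\XX}$ in $\oo_Z$. By Main Theorem~(i), an idempotent on $Z^{\ad}$ lies in $\NN^{\ad}(V_i)[1/g_i]$ for $i=1,2$. So it is a global section of $\NN(mS)^{\ad}$ for large $m$. It is algebraic by (2).
\end{proof}

\subsection{Constructible sheaves}
Assume now that $F$ is algebraically closed. The connected affinoid open subsets of $Y_F$ have principal ideal domains as their rings of functions \cite[\S~II.1]{FS}, and local rings of analytic adic spaces are henselian \cite[\S~2.4]{KL}. So, at a classical point $x$, the local ring $\oo_x$ of $\XX^{\ad}$ is a henselian discrete valuation ring. It has the same completion as $\oo_{\XX,x}$, and its residue field is algebraically closed of characteristic zero.

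Let $\Lambda$ be a finite ring; its order may be divisible by $p$. A sheaf of $\Lambda$-modules on the \'etale site of $\XX^{\ad}$ is \emph{Zariski-constructible} if it has finite stalks and is locally constant outside a finite set of classical points.

\begin{thm}\label{thm:cons}
\begin{enumerate}
\item[(i)] Let $\xi$ be a local equation of a classical point $x$. Every finite \'etale cover of a punctured neighbourhood of $x$ restricts, on a smaller punctured neighbourhood, to a disjoint union of Kummer covers $y^m=\xi$.
\item[(ii)] Pullback is an equivalence between constructible sheaves of $\Lambda$-modules on $\XX$ and Zariski-constructible sheaves of $\Lambda$-modules on $\XX^{\ad}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V$ run through the small connected rational neighbourhoods of $x$. By Example~\ref{ex:free}, the rings $\oo(V)$ satisfy (P) and (F). As before, $V\setminus\{x\}$ is connected. So Main Theorem gives
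\begin{equation}\label{eq:germ}
\varinjlim_V\FEt(V\setminus\{x\})\simeq\varinjlim_V\FEt(\oo(V)[1/\xi])\simeq\FEt(\oo_x[1/\xi]).
\end{equation}
Every finite extension of the field $\oo_x[1/\xi]$ is generated by a root of $\xi$. This proves (i).

Fix $S$, with open immersion $j:\UU\to\XX$ and closed complement $i$. On each of $\XX$ and $\XX^{\ad}$, a sheaf is the same as a sheaf $\LL$ on the open part, a module at each point of $S$, and a map from these modules to $i^*j_*\LL$. Finite locally constant sheaves are represented by finite \'etale covers. By Theorem~\ref{thm:FF}, they are therefore the same on $\UU$ and on $\UU^{\ad}$.

It remains to compare the stalks of the two direct images at $x\in S$. Let $Z\to\UU$ represent $\LL$. The algebraic stalk is the set of sections of $Z$ over the fraction field of the henselization of $\oo_{\XX,x}$. By \eqref{eq:germ}, the adic stalk is the set of sections over $\oo_x[1/\xi]$. These sets are equal, because the inclusion of the first field in the second identifies their absolute Galois groups, both being $\widehat{\Z}(1)$. This proves (ii).
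\end{proof}

\subsection{Tilting of branched covers}
For a perfectoid Tate ring $R$, the equivalence $\FEt(R)\simeq\FEt(R^\flat)$ is due to Scholze \cite{Sch1} and to Kedlaya and Ruochuan Liu \cite{KL}. K\k{e}stutis \v{C}esnavi\v{c}ius and Scholze proved a tilting theorem for the \'etale cohomology of open subschemes of $\Spec R^+$ containing $\Spec R$ \cite[Theorem~2.2.7]{CS}. The next theorem allows ramification along a hypersurface of $\Spec R$ itself.

\begin{thm}\label{thm:tilt}
Let $R$ be a perfectoid Tate ring satisfying \textup{(F)}, and let $g\in R^\flat$. There is a natural degree-preserving equivalence
\[
\FEt(R[1/g^\sharp])\simeq\FEt(R^\flat[1/g]).
\]
\end{thm}
\begin{proof}
Tilting preserves $R^\circ/R^{\circ\circ}$, the Berkovich spectrum, and the residue fields of the fields $\mathcal{H}(x)$. So $R^\flat$ satisfies (F). The perfectoid space $\{g\ne0\}$ is the tilt of $\{g^\sharp\ne0\}$. Hence the two spaces have the same finite \'etale covers of each degree \cite{Sch1,KL}. Now apply Main Theorem to both sides.
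\end{proof}

For example, take $R=\mathbb{C}_p\langle T^{1/p^\infty}\rangle$. The Artin--Schreier cover $y^p-y=1/T$ of $\Spec R^\flat[1/T]$ untilts to a finite \'etale cover of $\Spec R[1/T]$, and the two schemes have isomorphic \'etale fundamental groups.

\end{document}
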